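\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\dd}{{\rm d}}
\newcommand{\Xo}{X_{\rm old}}
\newcommand{\Xn}{X_{\rm new}}

\begin{document}
\title{Sign and Lifetime of the Memory Anomaly\\ in the Random Energy Trap Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
After a negative temperature cycle $T_1\to T_2\to T_1$, the a.c.\ susceptibility of a spin glass differs for some time from its isothermal value. As the cycle is made deeper, this memory anomaly is negative, then positive, then zero. We solve the problem analytically in the Random Energy trap model, in the limit of long times. For $T_1<T_g$ we obtain the scaling function of the anomaly in closed form, and a criterion for a positive anomaly that is necessary and sufficient when $T_2\ge T_1/2$. The experimental sequence of signs therefore occurs inside the glass phase, where numerical work had ruled it out. For $T_g<T_1<2T_g$ we determine the phase diagram of the sign, which is re-entrant, and the recovery time, which is non-monotonic in $T_1-T_2$ and can exceed the activated estimate by a diverging factor.
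\end{abstract}

\section{Introduction}

A spin glass remembers its age across a period of cooling \cite{Vincent}. In the standard experiment the sample is quenched to $T_1$ and aged for a time $t_1$, held at $T_2=T_1-\Delta T$ for a time $t_2$, and reheated to $T_1$. For large $\Delta T$ the out-of-phase susceptibility $\chi''$ resumes its isothermal course at once. Sasaki, Dupuis, Bouchaud and Vincent \cite{SDBV} measured the transient left by shallower cycles, the \emph{memory anomaly}. They found the sequence of signs $(-,+,0)$ as $\Delta T$ grows.

They also found this sequence numerically in the trap version of the Random Energy Model (REM) \cite{B92,BD}, for some parameter values, and explained it by a qualitative argument. They reached three conclusions about the model:
\begin{itemize}
\item[(a)] the change of sign requires $T_1>T_g>T_2$, and the anomaly is negative for $T_1<T_g$;
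\item[(b)] above $T_g$, the negative part is lost at low frequency or at high $T_1$, while the waiting time has little influence on it;
\item[(c)] the recovery time decreases monotonically with $\Delta T$.
\end{itemize}

We know of no later analytic treatment of this anomaly. The closest work concerns a single temperature shift in the same model. Sasaki and Nemoto \cite{SN} established activated scaling for it, and Bertin, Bouchaud, Drouffe and Godr\`eche \cite{BBDG} derived the short and long time behavior of the Kovacs hump in the energy. The Kovacs effect has also been studied for Gaussian traps \cite{DH} and, for small jumps, for general master equations \cite{PB}. In simulations of the Sinai model, only negative memory anomalies were seen \cite{SBR}.

Here we solve the three-stage cycle for finite $\Delta T$, when all times are long compared with the microscopic time. Each of the three conclusions has to be revised. Below $T_g$ the anomaly has an explicit scaling function, which shows the sequence $(-,+,0)$ if the delay after reheating is below an explicit threshold. For the delay of one period used in ref.~\cite{SDBV}, this includes all of $0.92\,T_g\le T_1<T_g$. Above $T_g$ the limiting sequence is $(+,0)$ or $(+,-,+,0)$, and the waiting time decides between them through a sharp inequality. The recovery time above $T_g$ is not monotonic.

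Section~\ref{sec:model} recalls the model. Section~\ref{sec:chi} defines the anomaly and states the basic estimates. Section~\ref{sec:results} treats $T_1>T_g$ and then $T_1<T_g$, and section~\ref{sec:disc} compares the results with experiment. The basic estimates are proved in the appendix.

\section{Model}\label{sec:model}

We use the model of ref.~\cite{SDBV} with infinitely many states. The temperature $T_g$, the microscopic time and the variance of the magnetizations are set to 1. A trap of depth $E$ is left at rate $w=e^{-E/T}$. The next trap has an independent depth with density $e^{-E}$ and an independent magnetization of zero mean. We write
\begin{equation}
x=T_1,\qquad y=T_2,\qquad \gamma=1/\theta=x/y,\qquad \bar x=\min(x,1),\qquad \bar y=\min(y,1),
\end{equation}
and assume $0<y<x<2$ and $x,y\ne1$. (For $x>2$ the equilibrium loss is linear in frequency and no longer glassy.)

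Traps are labelled throughout by their lifetime $\tau=e^{E/x}\ge1$ at $T_1$, whose a priori density is $p(\tau)=x\tau^{-1-x}$. Thus $w=1/\tau$ in the first and third stages, and $w=\tau^{-\gamma}$ in the second. The density $Q(\tau,t)$ of the occupied trap starts from $p$ and obeys
\begin{equation}
\partial_tQ=-wQ+\Phi(t)\,p,\qquad \Phi(t)=\int wQ\,\dd\tau ,
\label{master}
\end{equation}
where $\Phi$ is the hopping rate \cite{MB}.

The cold stage defines two times,
\begin{equation}
t_a=t_2^{\,y/x},\qquad t_h=t_2^{\,\bar y/\bar x}\ \ge t_a .
\end{equation}
The activated time $t_a$ is the time needed at $T_1$ to cross the barriers crossed in the cold stage \cite{SN}. The time $t_h$ is, in order of magnitude, the time needed at $T_1$ to make the same number of hops. The two coincide only if $T_1<T_g$.

\section{Estimates of the susceptibility}\label{sec:chi}

Let $s$ be the time since reheating and $\omega$ the angular frequency. Unless stated otherwise, $\chi''$ is defined as in ref.~\cite{SDBV}, by a superposition of Debye terms:
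\begin{equation}
T_1\chi''(s)=\int\Omega(\omega\tau)\,Q(\tau,s)\,\dd\tau,\qquad \Omega(v)=\frac{v}{1+v^2}.
\label{debye}
\end{equation}

This formula is only approximate at finite $\omega s$ (see ref.~\cite{FSC} for the analogous issue in rheology). We therefore also treat the \emph{true response} to a field $H\propto e^{-i\omega s}$ switched on at $s=0$. The field adds $HM$ to the depth of a trap of magnetization $M$. To first order the magnetization density then obeys $\partial_s{\cal M}=-w{\cal M}+wHQ/T_1$, so that
\begin{equation}
T_1\chi(s)=\int\dd\tau\int_0^s\dd s'\,wQ(\tau,s')\,e^{-(w-i\omega)(s-s')} .
\label{true}
\end{equation}

Insert $Q(\tau,s)=Q(\tau,0)e^{-ws}+p\int_0^s\Phi(s-a)e^{-wa}\dd a$ into either definition. Both take the form
\begin{equation}
T_1\chi''(s)=\int Q(\tau,0)\,k_s(\tau)\,\dd\tau+\int_0^s\Phi(s-a)\,\kappa(a)\,\dd a,\qquad
\kappa(a)=\int p\,k_a\,\dd\tau ,
\label{split}
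\end{equation}
with the non-negative kernels
\begin{equation}
k_a=\Omega(\omega\tau)\,e^{-a/\tau}\quad\mbox{for (\ref{debye})},\qquad
k_a=\frac{1-\cos\omega a}{\omega\tau}\,e^{-a/\tau}\quad\mbox{for (\ref{true})}.
\label{kernels}
\end{equation}
The first term of (\ref{split}) comes from systems that have not hopped since reheating, and the second from those that have.

The relative memory anomaly is
\begin{equation}
A(s)=\chi''(s)/\chi''_{\rm ref}(s)-1,
\end{equation}
where the reference is the same measurement with $t_2=0$. We work in the limit
\begin{equation}
\omega\to0,\qquad t_2\to\infty,\qquad \omega s\ \mbox{bounded away from }0,\qquad s/t_1\to0,\qquad t_a/t_1\to0 .
\label{limit}
\end{equation}
This allows the choice $t_1=t_2$ of ref.~\cite{SDBV}. Shifting the reference by an effective time $o(t_1)$, such as $t_a$, changes none of the results (see the appendix).

We write $f\asymp g$ if $f/g$ stays between two positive constants, and $C$ denotes a constant. Put
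\begin{equation}
\mu=\min(x,\gamma-1),\qquad
D(\sigma)=\begin{cases}\sigma^{\mu}&(\sigma\le1)\\ 1/\sigma&(\sigma\ge1)\end{cases},\qquad
{\cal E}(s)=\frac{t_h}{t_a}\,(\omega s)^{-x}D(s/t_a).
\end{equation}
In the special case $\gamma=1+x$, replace $\sigma^\mu$ by $\sigma^\mu(1+|\ln\sigma|)$.

\begin{result}\label{r:basic}
In the limit (\ref{limit}), with $\sigma=s/t_a$, the following hold.
\begin{itemize}
\item[(i)] At fixed $\nu=\omega s$,
\begin{equation}
1+A\asymp\begin{cases}(t_h/t_a)\,D(\sigma)&(s\le t_a),\\ 1+t_h/s&(s\ge t_a).\end{cases}
\label{order}
\end{equation}
\item[(ii)] If $s/t_h\to\infty$, then $A\to0$.
\item[(iii)] If $y<1$ and $s\le t_a$, then $1+A\le C\,[{\cal E}(s)+\sigma^{\bar x-x}D(\sigma)]$.
\item[(iv)] Let $x>1$. If $\sigma\to\infty$, or if $y>1$ and $\omega s\to\infty$, then $A=A_++o(1)$ with $A_+\asymp{\cal E}(s)$.
\end{itemize}
Statements (i) and (ii) also hold for the true response, provided $\cos\nu\ne1$ in (i).
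\end{result}

By (i) and (ii), perfect memory sets in when $t_h$ falls below the period. The criterion of ref.~\cite{SDBV} uses $t_a$ instead, and agrees with this one only below $T_g$.

\section{Results for the anomaly}\label{sec:results}

To describe a sweep of $\Delta T$ at given frequency and waiting times, we take
\begin{equation}
t_1\ge t_2=\omega^{-r},\qquad r>1\ \mbox{fixed}.
\label{sweep}
\end{equation}
Fix a resolution $0<\epsilon<1$. The recovery time $t_{\rm rec}$ is the last $s$ in the interval $[1/\omega,\,t_2/\ln t_2]$ at which $|A(s)|\ge\epsilon$.

\subsection{The case $T_1>T_g$}

\subsubsection{Results}

For $y<1<x$ define
\begin{equation}
r_c(y)=\max\Big\{\frac{x^2}{y},\ \frac xy+\frac{x-1}{1-y}\Big\},\qquad
r_*=\begin{cases}(\sqrt x+\sqrt{x-1})^2&(x\le\frac{1+\sqrt5}2),\\[1mm] x(x+1)&(x\ge\frac{1+\sqrt5}2).\end{cases}
\end{equation}

\begin{result}[Sign]\label{r:above}
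Fix $1<x<2$, $y$, $r$ and $\nu=\omega s$. As $\omega\to0$,
\begin{equation}
A\to\begin{cases}
0&\mbox{if } y<1/r,\\
-1&\mbox{if } y<1\mbox{ and } r>r_c(y),\\
+\infty&\mbox{if } y>1,\mbox{ or if } y<1\mbox{ and } 1/y<r<r_c(y).
\end{cases}
\end{equation}
The values of $y$ with $r>r_c(y)$ form an interval, which is non-empty if and only if $r>r_*$. As $\Delta T$ increases, the sequence of signs is $(+,0)$ for $r<r_*$ and $(+,-,+,0)$ for $r>r_*$. The same holds for the true response if $\cos\nu\ne1$.
\end{result}

\begin{result}[Recovery time]\label{r:rec}
For $1<x<2$ one has $t_{\rm rec}\asymp\omega^{-\zeta}$, where
\begin{equation}
\zeta=\begin{cases}
\min\Big\{\dfrac{x}{1+x-\gamma},\ \dfrac{r+x}{1+x}\Big\}&(y>1),\\[3mm]
\max\Big\{\dfrac{ry}{x},\ \dfrac{ry+x}{1+x}\Big\}&(1/r<y<1,\ y\ne x^2/r).
\end{cases}
\label{zeta}
\end{equation}
For $x<1$ and $y>x/r$, in contrast, $t_{\rm rec}\asymp t_a$.
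\end{result}

The exponent $\zeta$ exceeds 1, and it tends to 1 both as $y\to x$ and as $y\to1/r$. So the recovery time is not monotonic in $\Delta T$. For $1/r<y<\min(1,x^2/r)$ it is of order $(t_a/\omega)^{x/(1+x)}$, which exceeds $t_a$ by a power of $1/\omega$.

\subsubsection{Derivation}

\emph{Sign.} If $y>1$, then $t_h=t_2=t_a^\gamma$ and $\mu=\gamma-1$. Equation~(\ref{order}) gives $1+A\asymp\min(\omega^{1-\gamma},\omega t_2)$, which diverges.

If $y<1$, then $t_h=t_a^x=\omega^{-ry}$. For $r<1/y$, Result~\ref{r:basic}(ii) gives $A\to0$. For $1/y<r\le\gamma$, eq.~(\ref{order}) gives $1+A\asymp\omega t_h\to\infty$. For $r>\gamma$ it gives, up to a possible logarithm,
\begin{equation}
1+A\asymp\omega^{\,r\theta(\mu+1-x)-\mu}.
\end{equation}
Here $\mu+1-x=\min(1,\gamma-x)>0$, so the exponent turns from negative to positive at $r=\gamma\mu/(\mu+1-x)$. This value exceeds $\gamma$ and is a decreasing function of $\mu$. It is therefore the larger of its values at $\mu=x$ and $\mu=\gamma-1$, which is $r_c(y)$.

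The function $r_c$ is convex, exceeds $1/y$, and diverges at $y=0$ and $y=1$. Hence $\{r_c<r\}$ is an interval with a positive region on each side. For $y\le x/(1+x)$, $r_c$ equals the decreasing function $x^2/y$. For larger $y$ it equals the second expression, whose minimum $(\sqrt x+\sqrt{x-1})^2$ is attained at $y=\sqrt x/(\sqrt x+\sqrt{x-1})$. This point lies beyond $x/(1+x)$ exactly when $x(x-1)<1$. Otherwise $r_c$ is smallest at $y=x/(1+x)$, where it equals $x(x+1)$. Thus $\min r_c=r_*$.

\emph{Recovery time.} Suppose first that $x/r<y<x<1$, or that $x^2/r<y<1<x$. In both cases ${\cal E}(s)\to0$ uniformly for $s\ge\delta t_a$, for every fixed $\delta>0$. Also $\delta^{\bar x-x}D(\delta)\to0$ as $\delta\to0$. So (iii) gives $A(\delta t_a)<-\epsilon$ for small $\delta$. By (ii) or (iv), $A\to0$ whenever $s/t_a\to\infty$. Hence $t_{\rm rec}\asymp t_a$.

In the other cases, let $s_+=\omega^{-\zeta}$ with $\zeta$ from (\ref{zeta}). Substitution shows that ${\cal E}(s_+)=1$ and $1<\zeta<r$, and that $s_+/t_a\to\infty$ if $y<1$. So (iv) applies for $s\ge\delta s_+$. In this range ${\cal E}$ decreases faster than $1/s$. Therefore $A(\delta s_+)>\epsilon$ for small $\delta$, while $A\to0$ whenever $s/s_+\to\infty$. Hence $t_{\rm rec}\asymp s_+$.

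\subsubsection{Comparison with the numerical data}

The four cases computed in ref.~\cite{SDBV} have $(x,r)=(1.1,1.96)$, $(1.25,1.96)$, $(1.1,1.27)$ and $(1.1,2.50)$. Since $r_*=1.86$ at $x=1.1$ and $r_*=2.62$ at $x=1.25$, the condition $r>r_*$ selects the first and the fourth. These are the two cases in which a negative anomaly was found.

The first case is marginal, however, and the data at $x=1.1$ are far from the limit. There the factor $\omega^{1-\gamma}$, which produces the first positive region, is at most about 8 for $y>1$. That region was not seen in either of the two cases.

\subsection{The case $T_1<T_g$}

\subsubsection{Results}

Now $t_h=t_a$. At fixed $\nu=\omega s$, Result~\ref{r:basic} gives
\begin{equation}
A\to-1\quad\mbox{for } y>x/r,\qquad A\to0\quad\mbox{for } y<x/r .
\label{ends}
\end{equation}
The crossover takes place where $\Lambda=\omega t_a$ is of order one. In the sweep (\ref{sweep}) this is the window $y=(x/r)(1+\ln\Lambda/|\ln\omega|)$, in which $\gamma\to r$. Increasing $\Delta T$ decreases $\Lambda$.

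Let $\beta_{a,a'}$ denote a beta variable, with density proportional to $v^{a-1}(1-v)^{a'-1}$ on $(0,1)$. Let $\xi_a$ denote a gamma variable, with density proportional to $v^{a-1}e^{-v}$. All these variables are independent, and $\langle\cdot\rangle$ is the average over them. Put $b=\theta-y=\theta(1-x)$, $c_x=\tan(\pi x/2)$ and
\begin{equation}
U=\frac{\beta_{2-x,\,x}}{\beta_{x,\,1-x}}\left(\frac{\beta_{1,\,b}\ \xi_{1+\theta}}{\beta_{1-\theta,\,y}}\right)^{\theta},\qquad
\phi_\nu(v)=e^{-\nu v}\,\frac{c_xv-1}{1+v^2}.
\label{U}
\end{equation}

\begin{result}[Scaling function]\label{r:scaling}
Let $y<x<1$, $\omega s=\nu>0$ and $\omega t_a\to\Lambda\in(0,\infty)$. In the limit (\ref{limit}),
\begin{equation}
A\ \to\ {\cal A}(\nu,\Lambda)=\big\langle\phi_\nu(U/\Lambda)\big\rangle .
\label{scaling}
\end{equation}
This remains true if $T_2$ varies and tends to $y$.
\end{result}

For $q>1$ let $\nu_q$ be the unique positive root of
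\begin{equation}
I_q(\nu)=\int_0^\infty v^{q-1}\phi_\nu(v)\,\dd v=0,
\end{equation}
and put $q_*=\min(\gamma,2-x)$.

\begin{result}[Sign]\label{r:sign}
The function ${\cal A}$ tends to $-1$ as $\Lambda\to\infty$ and to $0$ as $\Lambda\to0$. Moreover:
\begin{itemize}
\item[(i)] If $\nu<\nu_{q_*}$, then ${\cal A}>0$ for all sufficiently small $\Lambda$.
\item[(ii)] If $\gamma\le2$ and $\nu\ge\nu_{q_*}$, then ${\cal A}<0$ for every $\Lambda$. For $\gamma>2$ the same holds if $\nu\ge\nu_\gamma$.
\item[(iii)] One has $\nu_q<qc_x$, and $\nu<\nu_q$ whenever $\nu+(q+1)(q+2)/\nu<qc_x$.
\end{itemize}
\end{result}

Thus, for $T_2\ge T_1/2$, \emph{the sequence $(-,+,0)$ occurs if and only if $\omega s<\nu_{q_*}$}. It occurs at every $T_1<T_g$ if the delay is short enough. It also occurs at every delay if $T_1$ is close enough to $T_g$, because (iii) gives $\nu_{q_*}\sim2/[\pi(1-x)]$ as $x\to1$.

Take $\nu=2\pi$, as in ref.~\cite{SDBV}. For $x\ge0.92$ we have $q_*\le1.08$ and $q_*c_x>7.9$, while $\nu+(q_*+1)(q_*+2)/\nu<7.4$. So the positive anomaly is present. For $x\le0.88$ we have $q_*c_x\le(2-x)c_x<5.9$, since $(2-x)c_x$ increases with $x$. So the positive anomaly is absent when $\gamma\le2$. The numerical scan of ref.~\cite{SDBV} ended at $x=0.9$, between these two values.

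\subsubsection{Derivation of the scaling function}

Write the density at reheating as $Q=\Phi_1\,p(\tau)\,\tau f_2(\tau)$, where $\Phi_1$ is the hopping rate at the end of the first stage. The appendix shows that $f_2$ is uniformly bounded and that $f_2(t_av)\to F(v)$, where
\begin{equation}
F(v)=e^{-u}+\frac K{\Gamma(\theta)}\int_0^ue^{-(u-u')}u'^{\,\theta-1}\dd u',\qquad u=v^{-\gamma},\qquad K=\frac{\sin\pi y}{\sin\pi b}.
\label{F}
\end{equation}

\emph{Step 1: the hopping rate.} The ratio $\Phi(t/\omega)/\Phi_1$ in the third stage is bounded by $\sup f_2$, since $f_2\equiv1$ would be stationary. By eqs.~(\ref{renewal}) and (\ref{m}) of the appendix and dominated convergence, it tends to
\begin{equation}
G(t)=\frac{\sin\pi x}{\pi\Gamma(x)}\int_0^t\dd t'\,(t-t')^{x-1}\int_0^\infty\frac{\dd v}{v^{1+x}}F(v/\Lambda)\,e^{-t'/v}
=\Big\langle F\Big(\frac{t\,\beta_{1-x,x}}{\Lambda\,\xi_x}\Big)\Big\rangle .
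\label{G}
\end{equation}
We claim that
\begin{equation}
G(t)=1-\langle e^{-tU/\Lambda}\rangle .
\label{GU}
\end{equation}

It suffices to take $\Lambda=1$ and compare Mellin transforms for $0<n<\mu$. All integrands are positive. Setting $u'=\rho u$ in (\ref{F}) and integrating first over $u$ gives
\begin{equation}
\widetilde F(n)\equiv\int_0^\infty\frac{F(v)\,\dd v}{v^{n+1}}
=\theta\,\Gamma(\theta n)\Big[1+K\frac{\sin\pi\theta n}{\sin\pi(\theta+\theta n)}\Big]
=\theta\,\Gamma(\theta n)\,\frac{\sin\pi\theta\ \sin\pi(b+\theta n)}{\sin\pi b\ \sin\pi(\theta+\theta n)},
\end{equation}
where the last step uses $b+y=\theta$. The transform of $G$ is $\widetilde F(n)\langle\beta_{1-x,x}^n\rangle\langle\xi_x^{-n}\rangle$. That of $1-\langle e^{-tU}\rangle$ is $\Gamma(1-n)\langle U^n\rangle/n$. The claim is therefore
\begin{equation}
\langle U^n\rangle=n\widetilde F(n)\,\frac{\Gamma(1-x+n)\,\Gamma(x-n)}{\Gamma(1-x)\Gamma(x)\Gamma(1+n)\Gamma(1-n)} .
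\end{equation}
Apply the reflection formula to the four sines, and then $\Gamma(1+a)=a\Gamma(a)$. The right side becomes
\begin{multline}
\frac{\Gamma(2-x+n)}{\Gamma(2-x)\Gamma(2+n)}\cdot
\frac{\Gamma(1+\theta n)\Gamma(1+b)}{\Gamma(1+b+\theta n)}\cdot
\frac{\Gamma(1+\theta+\theta n)}{\Gamma(1+\theta)}\\
\times\frac{\Gamma(x-n)}{\Gamma(x)\Gamma(1-n)}\cdot
\frac{\Gamma(1-\theta-\theta n)\Gamma(1-b)}{\Gamma(1-\theta)\Gamma(1-b-\theta n)} .
\label{five}
\end{multline}
These five factors are the $n$-th moments of $\beta_{2-x,x}$, $\beta_{1,b}^\theta$, $\xi_{1+\theta}^\theta$, $\beta_{x,1-x}^{-1}$ and $\beta_{1-\theta,y}^{-\theta}$. This proves (\ref{GU}).

\emph{Step 2: the susceptibility.} By (\ref{split}), the estimate (\ref{ref}) of the reference, and dominated convergence, $1+A$ tends to
\begin{equation}
R(\nu)=\frac{\int_0^\infty v^{-x}\Omega(v)f(v,\nu)\,\dd v}{\int_0^\infty v^{-x}\Omega(v)\,\dd v},\qquad
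f(v,\nu)=F(v/\Lambda)e^{-\nu/v}+\frac1v\int_0^\nu G(t)e^{-(\nu-t)/v}\dd t .
\end{equation}
Since $G(t)\to1$ at large $t$, also $R(\nu)\to1$ at large $\nu$.

Denote Laplace transforms in $\nu$ by a hat. Then
\begin{equation}
\hat f=\frac{vF(v/\Lambda)+\hat G}{1+zv},\qquad
z^x\hat G=\frac{\sin\pi x}{\pi}\int_0^\infty\frac{v^{-x}F(v/\Lambda)}{1+zv}\,\dd v,
\end{equation}
the second by (\ref{G}). We use the partial fractions
\begin{equation}
\frac{(1+z^2)\,v^2}{(1+v^2)(1+zv)}=\frac1{1+zv}+\frac{zv-1}{1+v^2},\qquad
\frac{(1+z^2)\,v}{(1+v^2)(1+zv)}=\frac{v+z}{1+v^2}-\frac z{1+zv}.
\end{equation}
With the weight $\pi^{-1}\sin(\pi x)\,v^{-x}\dd v$, the functions $v/(1+v^2)$, $1/(1+v^2)$ and $z/(1+zv)$ integrate to $\cos\frac{\pi x}2$, $\sin\frac{\pi x}2$ and $z^x$. The two terms $z^x\hat G$ cancel, and we are left with
\begin{equation}
(1+z^2)\hat R-(1+c_xz)\hat G=\mbox{a polynomial in $z$ of degree at most one}.
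\label{ode}
\end{equation}

The function $R_*=1+\langle\phi_\nu(V)\rangle$, with $V=U/\Lambda$, has the same property. Indeed (\ref{GU}) gives
\[
(1+z^2)\hat R_*-(1+c_xz)\hat G=z+\Big\langle\frac{(z-V)(c_xV-1)}{1+V^2}\Big\rangle .
\]
Hence $R-R_*$ is a linear combination of $\cos\nu$ and $\sin\nu$. It tends to zero at large $\nu$, so it vanishes. This proves Result~\ref{r:scaling}.

\subsubsection{Derivation of the sign criterion}

The two limits of ${\cal A}$ follow because $\phi_\nu$ is bounded, with $\phi_\nu(0)=-1$ and $\phi_\nu(\infty)=0$.

\emph{The threshold, and (iii).} Let $\bar v$ be the mean of $v$ for the weight $v^{q-1}e^{-\nu v}/(1+v^2)$. Then $I_q$ has the sign of $c_x\bar v-1$. The derivative of $\bar v$ in $\nu$ is minus a variance, and $\bar v\to\infty$ as $\nu\to0$ because $q>1$. Furthermore
\begin{equation}
\frac{q/\nu}{1+(q+1)(q+2)/\nu^2}\le\bar v<\frac q\nu .
\end{equation}
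The upper bound holds because $1/(1+v^2)$ is decreasing. For the lower bound, drop this factor from the normalization and apply Jensen's inequality to it, as a function of $v^2$, in the numerator. So $I_q$ has a unique root $\nu_q$, is positive below it and negative above it, and (iii) holds.

\emph{Statement (i).} Near zero, the distribution functions of $\beta_{2-x,x}$ and $\beta_{1,b}^\theta$ are proportional to $u^{2-x}$ and $u^\gamma$. That of their product is asymptotic to a constant times $u^{q_*}$, with an extra factor $|\ln u|$ if $\gamma=2-x$. The other factors of $U$ have finite negative moments of every order below $\gamma+1$. By dominated convergence, ${\rm Prob}(U<u)$ has the same asymptotic form. Since $\phi_\nu'$ decays exponentially, as $\Lambda\to0$ we get
\begin{equation}
\frac{{\cal A}}{{\rm Prob}(U<\Lambda)}
=-\int_0^\infty\phi_\nu'(v)\,\frac{{\rm Prob}(U<\Lambda v)}{{\rm Prob}(U<\Lambda)}\,\dd v
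\ \to\ -\int_0^\infty\phi_\nu'(v)\,v^{q_*}\dd v=q_*I_{q_*}(\nu).
\end{equation}
This proves (i). It also shows that, for $\nu\ne\nu_{q_*}$, perfect memory is approached as $\Lambda^{q_*}$, up to the logarithm just mentioned.

\emph{Statement (ii).} Suppose that $U$ has the law of $\beta_{q,1}Y$ for some independent $Y>0$, as in Khinchine's representation of unimodal laws. Then
\begin{equation}
{\cal A}=\Big\langle q\,(\Lambda/Y)^q\int_0^{Y/\Lambda}v^{q-1}\phi_\nu(v)\,\dd v\Big\rangle .
\end{equation}
The function $\phi_\nu$ changes sign once, from negative to positive. If $I_q(\nu)\le0$, all these partial integrals are negative, and so is ${\cal A}$. It remains to establish the factorization for $q=\gamma$, and also for $q=2-x$ when $\gamma\le2$.

Let $W=\beta_{2-x,x}(\beta_{1,b}\,\xi_{1+\theta})^\theta$ be the numerator of $U$. Its moments are of Gamma type (see ref.~\cite{Janson} for such laws). We use Malmst\'en's formula, a standard tool for them:
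\[
\ln\frac{\Gamma(a+cn)}{\Gamma(a)}={\rm const}\cdot n+\int_0^\infty(e^{-nt}-1+nt)\,\frac{e^{-at/c}}{1-e^{-t/c}}\,\frac{\dd t}t\qquad(a,c>0).
\]
Applied to the first three factors of (\ref{five}), it gives
\begin{gather}
\ln\langle W^n\rangle={\rm const}\cdot n+\int_0^\infty(e^{-nt}-1+nt)\,L(e^{-t})\,\frac{\dd t}t,\\
L(\eta)=\frac{\eta^{2-x}-\eta^2}{1-\eta}+\frac{\eta^\gamma\,(1+\eta-\eta^{1-x})}{1-\eta^\gamma}.
\end{gather}
The moments $\langle\beta_{q,1}^n\rangle=q/(q+n)$ have the same representation with $\eta^q$ in place of $L$.

Suppose that $L(\eta)\ge\eta^q$ on $(0,1)$. Then $[L(e^{-t})-e^{-qt}]\dd t/t$ is a L\'evy measure, since its density is $O(t^{-2})$ at zero and decays exponentially. By the L\'evy--Khinchine theorem \cite{Feller}, $\langle W^n\rangle/\langle\beta_{q,1}^n\rangle$ is the moment function of a positive variable. So $\beta_{q,1}$ is an independent factor of $W$, and hence of $U$.

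For $q=\gamma$ the required inequality follows from
\begin{equation}
L-\eta^\gamma=(\eta^{1-x}-\eta)\Big(\frac\eta{1-\eta}-\frac{\eta^\gamma}{1-\eta^\gamma}\Big)+\frac{\eta^{2\gamma}}{1-\eta^\gamma}\ge0 .
\end{equation}
For $q=2-x$, note that $L$ decreases with $\gamma$ and equals $\eta^{2-x}/(1-\eta^2)$ at $\gamma=2$. Thus $L\ge\eta^{2-x}$ for all $\gamma\le2$. This completes the proof of Result~\ref{r:sign}.

\subsubsection{The true response}

The positive anomaly below $T_g$ does not depend on the approximation (\ref{debye}). Fix $\theta$, $\Lambda$ and $\nu$, with $\cos\nu\ne1$. For the cycled system keep only the first term of (\ref{split}). For the reference use (\ref{ref}), together with $\int_0^s\kappa\le\int_0^\infty\kappa$ and $k_s\le2e^{-s/\tau}/(\omega\tau)$. The true response then satisfies
\begin{equation}
\liminf\,(1+A)\ \ge\ \frac{(1-\cos\nu)\int_0^\infty v^{-1-x}F(v/\Lambda)\,e^{-\nu/v}\dd v}{\pi/[2\sin(\pi x/2)]+2\Gamma(x)\,\nu^{-x}} .
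\end{equation}
As $x\to1$ the denominator stays bounded. The numerator diverges, because the constant $K$ in (\ref{F}) grows like $1/(1-x)$. The limits (\ref{ends}) hold for the true response as well. It therefore shows the sequence $(-,+,0)$ for all $T_1$ in an interval just below $T_g$.

\section{Discussion}\label{sec:disc}

The two signs come from the two terms of eq.~(\ref{split}). A cold stage below $T_g$ empties the shallow traps and collects their weight near $\tau\sim t_a$, as described in ref.~\cite{SDBV}. This lowers the hopping rate after reheating, which reduces $\chi''$. The collected weight also responds to the field directly, which increases $\chi''$. The calculation shows that the second effect can win without crossing $T_g$, since the relative size $K$ of the collected weight diverges as $T_1$ approaches $T_g$ from below.

The results also apply to the lowest layer of the generalized REM of ref.~\cite{SDBV}, with infinite branching. In that model the activation rates to all ancestors add up to $e^{-E_1/T}$, and every hop redraws the lowest barrier $E_1$. The lowest layer thus obeys eq.~(\ref{master}) exactly, with its own transition temperature.

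Result~\ref{r:sign} limits what a single REM can explain. The experiments at 14\,K in ref.~\cite{SDBV} have $T_1/T_g=0.84$, and their positive anomalies last for hundreds of periods. At this temperature $\nu_{q_*}<2\pi$, so for $\gamma\le2$ the positive anomaly of the model has ended within one period. By Result~\ref{r:rec}, a layer held above its own transition temperature does give a positive tail that lasts much longer than both the period and $t_a$. This suggests an origin for the unexpectedly long recovery times of ref.~\cite{SDBV}. We have not derived the minimum of the measured recovery time near the change of sign.

Some questions remain open in the model. For $\gamma>2$ the threshold delay is only located between $\nu_{2-x}$ and $\nu_\gamma$. For the true response we have shown that the positive anomaly exists, but have not found its threshold. Cycles with $T_1=T_g$ or $T_2=T_g$, cycles with $\Delta T\to0$ as $\omega\to0$, and the upper layers of the generalized REM are not covered.

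\appendix
\section*{Appendix}

We compute $Q$ stage by stage, and prove eq.~(\ref{F}) and Result~\ref{r:basic}. A star denotes convolution in time.

\subsection*{Renewal equation}

At a constant temperature $T$ the hops form a renewal process. If $J$ is the density of the first exit time and $m_T$ is the renewal density, then
\begin{equation}
\Phi=J+m_T*J .
\label{renewal}
\end{equation}
Here $\hat m_T=\hat\psi/(1-\hat\psi)$, where the waiting time density $\psi$ satisfies $1-\hat\psi(z)=Tz^T\int_z^\infty v^{-T}\dd v/(1+v)$.

The waiting time is a mixture of exponentials, so its failure rate is decreasing. Brown's theorem \cite{Brown} states that the renewal function is then concave, that is, $m_T$ is non-increasing. Also $m_T\le1$, because $w\le1$. The Tauberian theorem for monotone densities \cite{Feller} gives, at large $t$,
\begin{equation}
m_T(t)\sim\frac{\sin\pi T}{\pi\,\Gamma(1+T)}\,t^{T-1}\quad(T<1),\qquad m_T(t)\to\frac{T-1}T\quad(T>1).
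\label{m}
\end{equation}

The first relation is locally uniform in $T$. Indeed, if $T_k\to T$ and $t_k\to\infty$, the monotone functions $t_k^{1-T_k}m_{T_k}(t_k\,\cdot)$ have converging Laplace transforms, and so converge pointwise. This allows $T_2$ to vary in Result~\ref{r:scaling}.

\subsection*{First stage}

Here $\Phi=m_x$. Put $\Phi_1=m_x(t_1)$, and write all densities as $Q=\Phi_1\,x\tau^{-x}f(\tau)$. The profile $f\equiv1$ is stationary at $T_1$, with hopping rate $\Phi_1$, although it is not normalizable for $x<1$. At time $t_1$,
\begin{equation}
f_1(\tau)=\frac1{\Phi_1\tau}\Big[e^{-t_1/\tau}+\int_0^{t_1}m_x(t_1-a)\,e^{-a/\tau}\dd a\Big].
\end{equation}
By (\ref{m}), the range $a<t_1/2$ contributes at most $m_x(t_1/2)/m_x(t_1)\le C$, and its contribution tends to 1 when $\tau/t_1\to0$. The rest is at most $C(t_1/\tau)e^{-t_1/2\tau}$. Hence
\begin{equation}
f_1\le C,\qquad f_1(\tau)\to1\ \mbox{ when }\ \tau/t_1\to0 .
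\label{f1}
\end{equation}

\subsection*{Second stage}

Let $\Phi_1j_2$ be the first exit density and $\Phi_1g_2$ the hopping rate, so that $g_2=j_2+m_y*j_2$. With $b=\theta(1-x)$, which may now have either sign,
\begin{equation}
j_2(t)=\int_1^\infty x\tau^{-x-\gamma}f_1\,e^{-t/\tau^\gamma}\dd\tau
=y\,t^{b-1}\int_0^tu^{-b}e^{-u}f_1\big((t/u)^\theta\big)\dd u\ \le\ C(1+t)^{b-1}.
\end{equation}

Let $x<1$, so that $b>0$. Since $t_a/t_1\to0$, eq.~(\ref{f1}) gives $j_2\sim y\,\Gamma(1-b)\,t^{b-1}$ for $t\asymp t_2$. Convolution with (\ref{m}) gives $g_2\le C(1+t)^{\theta-1}$ for all $t$, and
\begin{equation}
g_2(t)\sim K\,t^{\theta-1}/\Gamma(\theta)\qquad(t\asymp t_2).
\label{g2}
\end{equation}

Let $x>1$, so that $b<0$ and $\Phi_1\asymp1$. Then $\Phi_1j_2$ is a probability density with weight $O(t^b)$ beyond $t$. For large $t$, first exits before $t/2$ contribute an amount $\asymp m_y(t)$ to $g_2(t)$. Later ones contribute at most $Ct^{b-1}(1+\int_0^tm_y)\le Ct^bm_y(t)$.

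In both cases, therefore, $\int_0^{t_2}g_2\le Ct_h$, and $g_2\asymp t_h/t_2$ on $[t_2/2,t_2]$. With $u=(t_a/\tau)^\gamma$, the profile at the end of the stage is
\begin{equation}
f_2=f_1e^{-u}+f^c,\qquad
f^c(\tau)=\frac1\tau\int_0^{t_2}g_2(t)\,e^{-(t_2-t)/\tau^\gamma}\dd t\ \asymp\ \frac{t_h}\tau\min(1,1/u),
\label{f2}
\end{equation}
uniformly in $\tau$. Indeed, the range $t>t_2/2$ gives the stated order, and the rest is at most $C(t_h/\tau)e^{-u/2}$. For $x<1$ this shows that $f_2$ is bounded. Inserting (\ref{f1}) and (\ref{g2}) into (\ref{f2}) then gives eq.~(\ref{F}).

\subsection*{Third stage}

For an initial profile $f$, write eq.~(\ref{split}) as $T_1\chi''=\Phi_1X[f]$, with $X=\Xo+\Xn$ and
\begin{equation}
\Xo[f]=\int_1^\infty x\tau^{-x}fk_s\,\dd\tau,\qquad \Xn[f]=(g*\kappa)(s)=(j*S)(s).
\end{equation}
Here $j(t)=\int x\tau^{-1-x}fe^{-t/\tau}\dd\tau$, $g=j+m_x*j$ and $S=\kappa+m_x*\kappa$. Both functionals are linear and positive, and $1+A=X[f_2]/X[f_1]$.

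\emph{Kernels.} Both kernels (\ref{kernels}) satisfy
\begin{equation}
k_a\le\frac2{\omega\tau}e^{-a/\tau},\qquad k_a\le C\,\Omega(\omega\tau),\qquad \int_0^\infty k_a\,\dd a=\tau\,\Omega(\omega\tau).
\label{kb}
\end{equation}
Moreover $k_s\asymp1/(\omega\tau)$ for $\tau\ge s$. For the true response this last statement requires a fixed $\nu$ with $\cos\nu\ne1$, and it is used only for lower bounds. Since $x<2$, eq.~(\ref{kb}) gives
\begin{equation}
\chi_0\equiv\int_0^\infty\kappa\asymp\omega^{x-1},\qquad
\kappa(a)\le C\min(\omega^{\bar x},\ \omega^{-1}a^{-1-x}).
\label{kappa}
\end{equation}
Restricting $a$ and $\tau$ to values of order $1/\omega$ shows that also $\int_0^s\kappa\asymp\chi_0$.

\emph{Bounds on $\Xn$.} We have $S(t)\le C\chi_0t^{\bar x-1}$. For $x>1$ this follows from $m_x\le1$ and $\kappa\le C\omega\le C\chi_0$. For $x<1$, eq.~(\ref{kappa}) gives $\kappa(a)\le C\chi_0/(1+a)$, and the bound follows on splitting the convolution at $t/2$. Splitting $j*S$ at $s/2$ in the same way gives, for $f\ge0$,
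\begin{equation}
\Xn[f]\le C\chi_0\,s^{\bar x-1}\int_1^\infty\tau^{-x}f(\tau)\min(1,s/\tau)\,\dd\tau .
\label{B1}
\end{equation}
For $x<1$ the same bound holds for $\Xo$, because $k_s\le2(\omega s)^{-1}\min(1,s/\tau)$.

Now let $x>1$, and let $Q$ be a probability density. Then $g\le1/\Phi_1\le C$, so $\Xn\le C\chi_0$. Suppose in addition that the weight of $\{\tau>\delta s\}$ tends to zero for every $\delta>0$. Then
\begin{equation}
\Xn[f]=\int_0^s\kappa+o(\chi_0).
\label{B2}
\end{equation}
To see this, note that the first exit time is $o(s)$ in probability and that $J(t)\le1/t$. By (\ref{renewal}) and (\ref{m}), $g(t)\to1$ uniformly on $[\delta s,s]$. By (\ref{kappa}), the times $t<\delta s$ contribute at most $C\delta\chi_0$ to $g*\kappa$. Letting $\delta\to0$ proves (\ref{B2}).

\emph{The reference.} For $f\equiv1$ we have $g\equiv1$. By (\ref{f1}) and (\ref{kb}), $\Xo[|f_1-1|]=o(\chi_0)$. Also $\Xn[f_1]=\Xn[1]+o(\chi_0)$. This follows from (\ref{B1}) and dominated convergence if $x<1$, and from (\ref{B2}) if $x>1$. Thus
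\begin{equation}
X[f_1]\sim X[1]=\Xo[1]+\int_0^s\kappa\ \asymp\ \chi_0 .
\label{ref}
\end{equation}
By (\ref{m}) and (\ref{ref}), shifting the age of the reference by $o(t_1)$ multiplies $\chi''_{\rm ref}$ by $1+o(1)$.

\emph{The collected weight.} Equations~(\ref{f2}) and (\ref{kb}) give
\begin{equation}
\Xo[f^c]\asymp\frac{t_h}\omega\int_s^\infty\tau^{-2-x}\min\{1,(\tau/t_a)^\gamma\}\,\dd\tau\ \asymp\ \chi_0\,{\cal E}(s).
\label{old}
\end{equation}
The range $\tau<s$ can be omitted: because of the factor $e^{-s/\tau}$, it contributes at most a constant times the range $s<\tau<2s$.

\emph{Proof of (i) and (iii).} Let $s\le t_a$. Then $\Xo[f_1e^{-u}]\le C\omega^{-1}t_a^{-x}\le C\chi_0{\cal E}(s)$, so that $\Xo[f_2]\asymp\chi_0{\cal E}(s)$.

If $y<1$, then $\gamma>x$ and $t_h/t_a=t_a^{x-\bar x}$. Insert $f_2\le C(t_h/t_a)\min\{1,(\tau/t_a)^{\gamma-1}\}$ into (\ref{B1}). This gives
\begin{equation}
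\Xn[f_2]\le C\chi_0\,\frac{t_h}{t_a}\,s^{\bar x-x}D(\sigma)=C\chi_0\,\sigma^{\bar x-x}D(\sigma),
\end{equation}
which proves (iii). At fixed $\nu$ this bound is at most $C\chi_0{\cal E}(s)$, since $s\ge1$. If $y>1$, then at fixed $\nu$ we have ${\cal E}(s)\asymp s^{\gamma-1}\ge1$, while $\Xn\le C\chi_0$. In either case $\Xo$ determines the order of $X[f_2]$. This is the first line of (\ref{order}).

Let $s\ge t_a$, with $\nu$ fixed. The function $f_1e^{-u}$ is bounded, and is $\asymp1$ on $[s,2s]$. Hence $\Xo[f_1e^{-u}]\asymp\chi_0$. Also $\Xn[f_2]\le C\chi_0$, by (\ref{B1}) if $x<1$ and by $g\le C$ if $x>1$. Adding (\ref{old}) gives the second line of (\ref{order}).

\emph{Proof of (ii) and (iv).} For $x<1$, eq.~(\ref{f2}) gives $|f_2-f_1|\le C\min(1,t_a/\tau)$. The bound (\ref{B1}), which holds here for all of $X$, and dominated convergence give (ii).

For $x>1$, the weight of $\{\tau>\delta s\}$ at reheating is at most
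\[
C(\delta s)^{1-x}+C\,(t_a/\delta s)^x\quad(y<1),\qquad
C(\delta s)^{1-x}+C\,(\delta s)^{\gamma-x}\quad(y>1).
\]
Under the hypotheses of (iv) it tends to zero, since $\gamma<x$ when $y>1$. By (\ref{B2}), the terms $\Xn$ of the cycled system and of the reference then cancel up to $o(\chi_0)$. Furthermore
\[
\Xo[f_1(1-e^{-u})]\le C\chi_0(\omega s)^{-x}\min(1,\sigma^{-\gamma})=o(\chi_0).
\]
Hence $A=\Xo[f^c]/X[f_1]+o(1)$, and (\ref{old}) gives (iv). Finally, if $s/t_h\to\infty$, then $\sigma\to\infty$ and ${\cal E}(s)\le Ct_h/s\to0$. This proves (ii) for $x>1$, using only the upper bound in (\ref{old}).

\end{document}
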